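\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
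\newcommand{\sm}{\mathsf m}
\allowdisplaybreaks

\begin{document}

\title[Vlasov-Poisson-Landau/Boltzmann system with rough data]{The Vlasov-Poisson-Landau/Boltzmann System with Rough Data and the Sharp Range of the Wiener Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Duan solved the Vlasov-Poisson-Landau and non-cutoff Vlasov-Poisson-Boltzmann systems near a Maxwellian in the Wiener space $L^1_kL^2_v$, for hard potentials and strong angular singularity. We show that the range $s\ge\frac12$, $\ga+2s\ge1$ of their unweighted estimate is sharp. Outside it there are arbitrarily small data for which no solution is bounded in that space, even for a short time. Nevertheless, all small Wiener data have global solutions converging to equilibrium, for $\ga\ge-3$ in the Landau case and for $0<s<1$, $\ga>\max\{-3,-2s-\frac32\}$ in the Boltzmann case. In fact smallness in a polynomially weighted $L^2_vL^\infty_x$ suffices, in a torus or a finite channel. Uniqueness is proved when $s>\frac14$ or $\ga+2s\ge-1$, which covers the Coulomb interaction and all inverse power laws.
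\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equations}
Let $F_\pm(t,x,v)\ge0$ be the densities of the ions and electrons of a plasma, with $x\in\Omega$ and $v\in\R^3$. The Vlasov-Poisson-Landau (VPL) and Vlasov-Poisson-Boltzmann (VPB) systems read
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\qquad F|_{t=0}=F_0,\\
&E=-\na_x\phi,\qquad-\Delta_x\phi=\rho:=\int_{\R^3}(F_+-F_-)\,dv.
\end{aligned}\right.
\end{equation}
For VPL,
\[
Q(h,g)=\na_v\cdot\int\mathsf a(v-v_*)\big[h_*\na g-g(\na h)_*\big]dv_*,\qquad\mathsf a(z)=|z|^\ga(|z|^2I-z\otimes z),
\]
and we put $s=1$. For VPB,
\[
Q(h,g)=\int_{\R^3}\int_{\mathbb S^2}B\,(h'_*g'-h_*g)\,d\sigma dv_*,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma.
\]
Here $B=|v-v_*|^\ga b(\cos\theta)$, the angle $\theta$ between $v-v_*$ and $\sigma$ lies in $(0,\frac\pi2]$, and $\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}$. Our standing assumption is
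\begin{equation}\label{range}
\ga\ge-3\quad\text{for VPL},\qquad0<s<1,\ \ \ga>\max\{-3,-2s-\tfrac32\}\quad\text{for VPB}.
\end{equation}
Inverse power laws have $\ga=1-4s$. The Coulomb interaction is the endpoint $s=1$, $\ga=-3$.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+G_\pm$. Then \eqref{VP} becomes $\pa_tG=\cB G+\mathcal N(G)$, where
\begin{align*}
(\cB G)_\pm&=-v\cdot\na_xG_\pm\pm E[G]\cdot v\mu+Q(2\mu,G_\pm)+Q(G_++G_-,\mu),\\
\mathcal N(G)_\pm&=\mp E[G]\cdot\na_vG_\pm+Q(G_++G_-,G_\pm),
\end{align*}
and $E[G]$ is the field generated by the mean-free part of $\int(G_+-G_-)dv$. The letter $f$ is used for the symmetrized perturbation, $G=\mu^{1/2}f$.

\subsection{Spatial domain and boundary condition}
\subsubsection{Case I: Torus}
Here $\Omega=\T^3=(\R/2\pi\Z)^3$. The data are normalized to have the masses, momentum and energy of the equilibrium:
\begin{equation}\label{cons}
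\iint G_\pm=0,\qquad\iint v(G_++G_-)=0,\qquad\iint|v|^2(G_++G_-)+\int|E|^2=0.
\end{equation}
These identities are conserved by \eqref{VP}.

\subsubsection{Case II: Finite channel}
Here $\Omega=[-1,1]\times\T^2$, and
\begin{equation}\label{spec}
G(t,x,v_1,v_2,v_3)=G(t,x,-v_1,v_2,v_3),\qquad\pa_{x_1}\phi=0\qquad\text{on }x_1=\pm1.
\end{equation}
We assume \eqref{cons} without the condition on the first component of the momentum.

\medskip
Global solutions near $\mu$ in Sobolev spaces are due to Guo \cite{Guo02} for the Landau equation, and to Gressman-Strain \cite{GS} and Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY1} for the non-cutoff Boltzmann equation. For VPL with Coulomb interaction they were found by Guo \cite{Guo12} and Strain-Zhu \cite{SZ}, and for VPB with $s\ge\frac12$ by Duan-Liu \cite{DL}. For $s<\frac12$ with a self-consistent field see \cite{XZGW} and its references. Cao-Deng-Li \cite{CDL} allowed polynomial tails in $H^2_{x,v}$, for VPL and for VPB with $s\ge\frac12$, $\ga+2s>-1$. Dong-Guo-Ouyang \cite{DGO} treated VPL in bounded domains, for data with bounded $\na_xf_0$ and $\na_v^2f_0$. All these results differentiate the data.

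Without a field, rougher data are known to be admissible. Duan-Liu-Sakamoto-Strain \cite{DLSS} introduced the Wiener space and covered hard and soft potentials. Bounded data were treated in \cite{AMSY,SS}, and a scaling-critical class for very soft potentials in \cite{CNY}.

The closest work is that of Deng and Duan \cite{DD}, who carried the Wiener space theory over to \eqref{VP}. Their Theorem 1.1 gives global solutions, exponentially decaying in the Wiener norm, when
\begin{equation}\label{DDrange}
s\ge\tfrac12\qquad\text{and}\qquad\ga+2s\ge1.
\end{equation}
With an additional exponential weight it also covers VPL with $-2\le\ga<-1$. Neither the Coulomb interaction nor any inverse power law is included. We determine here what happens in the rest of \eqref{range}.

\subsection{Notations}
Single bars denote norms in $v$ and double bars norms in $(x,v)$ or $x$. Without a subscript they are $L^2$ norms. With $\jv=(1+|v|^2)^{1/2}$ and $0<\la\le1$ we write
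\[
|g|_p=|\jv^pg|,\quad(g,h)_p=(\jv^pg,\jv^ph),\quad|g|_{L^1_p}=|\jv^pg|_{L^1},\quad|g|_{H^j_\la}=|(1-\la^2\Delta_v)^{j/2}g|.
\]
The Schwartz class is $\cS$. We fix a smooth radial $\chi$ with $\1_{B_1}\le\chi\le\1_{B_2}$ and set $\chi_R=\chi(\cdot/R)$. The variables dual to $(x,v)$ are $(\xi,\eta)$. For dyadic $N,L\ge1$, $P_N$ is the smooth Littlewood-Paley projection in $x$, with $P_1$ containing the low frequencies. Further, $\Pi_L$ is the projection on $|\eta|\le L$, and $\Delta_L=\Pi_L-\Pi_{L/2}$, $\Delta_1=\Pi_1$.

\subsection{Function space}
We denote by $\mathbb A$ the Wiener space $L^1_kL^2_v$ of \cite{DLSS,DD}, and set
\[
\|f\|_{\mathbb A}=\sum_{\xi\in\Z^3}|\widehat f(\xi,\cdot)|_{L^2_v},\qquad\|G\|_{L^2_vL^\infty_x}=\Big(\int\|G(\cdot,v)\|^2_{L^\infty_x}dv\Big)^{1/2}.
\]
By Minkowski's inequality, for every $l$,
\begin{equation}\label{embed}
\|\jv^l\mu^{1/2}f\|_{L^2_vL^\infty_x}\le C_l\|f\|_{\mathbb A}.
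\end{equation}
Solutions are measured at the kinetic scales $r_t=\min(t,1)^{1/(2s)}$ and $\ell_t=\min(t,1)\,r_t$. For $\alpha\in\mathbb N^6$ put
\[
\sD_t^\alpha=(\ell_t\na_x,r_t\na_v)^\alpha,\qquad\cE_n(t)=\sum_{|\alpha|\le n}\|\jv^n\sD_t^\alpha G(t)\|_{L^\infty_xL^2_v}.
\]
Let $n_0$ be the integer of Theorem \ref{uniq}, which depends only on the collision kernel. We call a solution \emph{admissible} if it is continuous in time with values in $L^2_{x,v}$, $\mu+G\ge0$, and $\sup_t\cE_{n_0}(t)\le\frac12$. Such a solution is classical for $t>0$.

\subsection{Main results}
\subsubsection{Case of torus}

\begin{Thm}[Existence, uniqueness and decay]\label{main}
Assume \eqref{range} and let $\Omega=\T^3$. For each $n\ge n_0$ there are $l,\ve_0,\delta_0,C>0$ with the following property. If $\mu+G_0\ge0$, $G_0$ satisfies \eqref{cons}, and
\[
\ve:=\|\jv^lG_0\|_{L^2_vL^\infty_x}\le\ve_0,
\]
then \eqref{VP} has a global admissible solution with
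\begin{equation}\label{mainest}
\cE_n(t)+\|E(t)\|_{L^\infty}\le C\ve\,\Theta(t),\qquad\Theta(t)=\begin{cases}(1+t)^{-n},&\ga<0,\\e^{-\delta_0t},&\ga\ge0.\end{cases}
\end{equation}
If $s>\frac14$ or $\ga+2s\ge-1$, there is no other admissible solution with these data.
\end{Thm}

By \eqref{embed}, this applies to $G_0=\mu^{1/2}f_0$ whenever $\|f_0\|_{\mathbb A}$ is small, with no further weight. The bound \eqref{mainest} cannot be replaced by a bound in $\mathbb A$.

\begin{Thm}[Sharp range of the Wiener estimate]\label{ill}
Assume \eqref{range}, and that $s<\frac12$ or $\ga+2s<1$. There are data $F_0=\mu+\mu^{1/2}f_0\ge0$ on $\T^3$, satisfying \eqref{cons} and with $\|f_0\|_{\mathbb A}$ arbitrarily small, such that for no $T>0$ does \eqref{VP} have a distributional solution $F=\mu+\mu^{1/2}f$ with $f\in L^\infty(0,T;\mathbb A)$.
\end{Thm}

Thus the range \eqref{DDrange} in \cite[Theorem 1.1(2)]{DD} cannot be enlarged.

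\subsubsection{Case of finite channel}
A solution in the channel is called admissible if its extension by reflection, defined in Section \ref{secchannel}, is admissible.

\begin{Thm}\label{channel}
Theorem \ref{main} holds for $\Omega=[-1,1]\times\T^2$ with the boundary condition \eqref{spec}.
\end{Thm}

In particular the spatial derivative required of the data in \cite[Theorem 1.3]{DD} is not needed.

Two limitations should be noted. We do not prove uniqueness when both $s\le\frac14$ and $-\frac32<\ga+2s<-1$. Also, for $\ga<0$ our decay is algebraic of any prescribed order, whereas \cite{DD} obtains exponential decay throughout its range for Gaussian tails.

\smallskip
Let us describe the proofs. The main task is to bound $\int|G(T,x_0,v)|^2dv$ at a single point, uniformly as $T\to0$. We use an energy estimate with the weight
\[
\psi=\ell_T^{-3/2}\big\langle(X(T;t,x,v)-x_0)/\ell_T\big\rangle^{-3/2-s},
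\]
where $X$ is the characteristic flow of the mollified field. At $t=0$ this weight is square integrable in $x$, uniformly in $v$, which explains the space $L^2_vL^\infty_x$. At $t=T$ it localizes to the scale on which hypoellipticity gives pointwise bounds. Since the force is built into $\psi$, it never has to be absorbed by the collisions. Weights of this kind go back to Aronson \cite{Ar}, and scale-invariant local norms are in the spirit of Koch-Tataru \cite{KT}. For large times we use the splitting method of \cite{GMM,CM}, which was adapted to \eqref{VP} in \cite{CDL}.

Uniqueness is delicate for small $s$, because $\na_vG$ may be as large as $t^{-1/(2s)}$. As in Loeper's theorem for the Vlasov-Poisson system \cite{Lo}, we exploit that the field only sees a negative Sobolev norm of the difference of two solutions. To estimate this norm we propagate one derivative for the adjoint equation, whose coefficients are rough. Velocity averaging \cite{GLPS} is used twice, and gains half a derivative each time.

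Theorem \ref{ill} rests on the growth of the Wiener norm of $e^{i\Lambda\sin x_1}$ as $\Lambda\to\infty$, the phenomenon behind the Beurling-Helson theorem \cite{BH}. Outside \eqref{DDrange} the field creates such phases before the collisions can act.

Section \ref{secpre} collects estimates for the collision and transport operators. Section \ref{secmacro} treats the linearized system, and Section \ref{secuniq} uniqueness. The theorems are proved in Sections \ref{sectorus} and \ref{secchannel}, using the local theory of Section \ref{secloc}, which depends only on Section \ref{secpre}.

\section{Preliminary}\label{secpre}

Put $p_0=|\ga|+4$ and $p_1=10p_0/s$. Fix $s'<s$ with $0<s'\le\frac34$ and $\ga+2s'>-\frac32$; if $\ga=-3$, take $s'=\frac34$. A \emph{background} is a function $H(v)\ge0$ with $|H-2\mu|_{p_1}\le1$. It satisfies $1\le\int H\le3$.

\subsection{Upper bounds}
Write $z=v-v_*$. We use the two representations
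\[
(Q(h,g),\varphi)=(g,\cA_h\varphi),\qquad Q(h,g)=\mathcal L_hg+c_hg.
\]
In both models $c_h=C|z|^\ga*h$ with $C>0$, except that $c_h=8\pi h$ for $\ga=-3$. For VPL,
\[
\mathcal L_hg=(\mathsf a*h):\na^2g,\qquad\cA_h\varphi=\mathcal L_h\varphi-4\big((|z|^\ga z)*h\big)\cdot\na\varphi.
\]
For VPB, $\cA_h\varphi=\iint Bh_*(\varphi'-\varphi)$ and, with $d\beta=2\pi b(\cos\theta)\sin\theta\,d\theta$,
\begin{equation}\label{Lh}
\mathcal L_hg=\iint Bh'_*(g'-g)=\iint h(v-z)|z|^\ga\fint_{e\perp z}\big[g(v+|z|\tan\tfrac\theta2\,e)-g(v)\big]de\,\frac{d\beta\,dz}{\cos^{3+\ga}\frac\theta2},
\end{equation}
where $e$ runs over a unit circle. This is Carleman's representation combined with the cancellation lemma \cite{ADVW,Si}. To check it, fix $v_*$ in the weak form. Then $v'-v_*$ has length $|z|\cos\frac\theta2$ and makes the angle $\frac\theta2$ with $z$, and averaging over circles of a fixed angular radius is a symmetric operator on the sphere.

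For VPB let $Q^\la(h,g)=\iint_{|v-v'|>\la}Bh'_*g'$, and let $\cA^\la_h$ be the part of $\cA_h$ with $|v-v'|\le\la$. For VPL let $Q^\la=0$ and $\cA_h^\la=\cA_h$. Define
\[
\sM_\la g(v)=\sum_{j\le2}\la^j\sup_{B_\la(v)}|\na^jg|,\qquad\sm_h=(|z|^\ga\1_{|z|\le1})*|h|.
\]
For $\ga=-3$ we take instead $\sm_h(v)=\sup_{R\le1}\fint_{B_R(v)}|h|$. Young's inequality, or the maximal theorem, bounds $\jv^p\sm_h$ in $L^{3/(2s')}$ by $C|h|_p$. Hence, by H\"older's and Sobolev's inequalities,
\begin{equation}\label{mh}
\int\jv^p\sm_hu^2\lesssim|h|_p|u|^2_{H^{s'}},\qquad|\sm_h\sM_\la g|_{L^2}\lesssim\la^{-2s'}|h|_{L^2}|g|_{H^4_\la},\qquad|\sM_\la g|_{L^2}\lesssim|g|_{H^4_\la}.
\end{equation}

\begin{Lem}\label{point}
Let $0<\la\le1$. The operator $(Q-Q^\la)(h,\cdot)$, its adjoint, and $\cA_h^\la$, applied to $g$, are bounded pointwise by
\begin{equation}\label{short}
C\big(\la^{-2s}\jv^{p_0}|h|_{p_0}+\sm_h\big)\sM_\la g.
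\end{equation}
Moreover,
\begin{equation}\label{long}
|Q^\la(h,g)(v)|\lesssim\jv^{p_0}|h|_{p_0}\sum_{R=2\la,4\la,\dots}R^{-2s}\Big(\fint_{B_R(v)}g^2\Big)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
The mean of $v'-v$ at fixed $\theta$ is $-z\sin^2\frac\theta2$. Therefore
\begin{equation}\label{mom}
\begin{gathered}
\int B\min(\la^2,|v-v'|^2)\,d\sigma\lesssim\la^{2-2s}|z|^{\ga+2s},\\
\Big|\int_{|v-v'|\le\la}B(v'-v)\,d\sigma\Big|\lesssim\la^{1-2s}|z|^{\ga+2s}+|z|^{\ga+1}\1_{|z|\le\la}.
\end{gathered}
\end{equation}
The Landau coefficients $\mathsf a(z)$ and $|z|^\ga z$ obey the same two bounds. In \eqref{Lh} the first moment vanishes. Now \eqref{short} follows from Taylor's formula and the pointwise bounds
\[
|z|^{\ga+2s}*|h|\lesssim\jv^{p_0}|h|_{p_0},\qquad(|z|^{\ga+1}\1_{|z|\le\la})*|h|\lesssim\la\sm_h,\qquad|c_h|\lesssim\sm_h+\jv^\ga|h|_{p_0}.
\]

For \eqref{long}, use \eqref{Lh} with $y=|z|\tan\frac\theta2\,e$ restricted to $R/2<|y|\le R$. By Cauchy-Schwarz, the square of this part is at most a constant times
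\[
\iint h(v-z)^2\jb{v-z}^{2p_0}|z|^{-2s}d\beta dz\ \cdot\iiint|z|^{2\ga+2s}\jb{v-z}^{-2p_0}g(v+y)^2\,de\,d\beta dz.
\]
The first factor is $O(R^{-2s}|h|^2_{p_0})$. In the second, $de\,d\beta\,dz\approx|y|^{-3-2s}|z|^{1+2s}d\mathcal H^2(z)dy$, with $z$ in the plane $y^\perp$. Since $2\ga+4s+1>-2$, we have $\int_{y^\perp}|z|^{2\ga+4s+1}\jb{v-z}^{-2p_0}d\mathcal H^2\lesssim\jv^{2p_0}$. This proves \eqref{long}.
\end{proof}

For $0<r\le1$, an \emph{$r$-weight} is a function $\psi=c\jb{Y(v)}^{-3/2-s}$, where $c>0$ and $Y:\R^3\to\R^3$ satisfies
\[
|\na Y-LI|\le L/2\ \text{ for some }L\in[0,1/r],\qquad|\na^jY|\le C_jr^{2s-j}\quad(j\ge2).
\]
Constants are $r$-weights. Every $r$-weight satisfies $|\na^j\psi^{\pm1}|\lesssim r^{-j}\psi^{\pm1}$ and
\begin{equation}\label{W}
\fint_{B_R(v)}\psi^2\lesssim(1+R/r)^{2s}\psi(v)^2.
\end{equation}
Indeed, $\psi\approx\psi(v)$ on $B_R(v)$ if $LR\le1$ or $\jb{Y(v)}\ge4LR$. Otherwise the change of variables $v\mapsto Y$ bounds the mean by $Cc^2(LR)^{-3}\lesssim(LR)^{2s}\psi(v)^2$. Only the condition on $\na Y$ was used here.

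Since $|v-v'|\le\min(|v-v'_*|,|v'-v'_*|)$, the ratio $\jv/\jb{v'}$ and its inverse are $O(\jb{v'_*})$. So \eqref{long}, \eqref{W} and Fubini's theorem give, for $p\in\R$,
\begin{equation}\label{longW}
|\psi Q^\la(h,g)|_p\lesssim\la^{-2s}(1+\la/r)^s|h|_{|p|+2p_0}|\psi g|_{p+p_0}.
\end{equation}

\begin{Lem}\label{upper}
Let $\psi$ be an $r$-weight.

\noindent(1) For $p\in\R$ and $0<\la\le r$, the operator $\mathcal Qu=\jv^p\psi Q(h,\psi^{-1}\jv^{-p-p_0}u)$ satisfies
\begin{equation}\label{semi}
|\mathcal Qu|+|\mathcal Q^*u|\lesssim\la^{-2s}|h|_{|p|+2p_0}|u|_{H^4_\la}.
\end{equation}
It maps $H^s_r$ to $H_r^{-s}$, and $L^2$ to $H_r^{-j}$ for $j>2s$, with norm $O(r^{-2s}|h|_{|p|+2p_0})$.

\noindent(2) For $p\ge0$ and $\varphi$ in a bounded subset of $\cS$, we have $|\psi Q(h,\varphi)|_p\lesssim r^{-2s'}|h|_{p+3p_0}|\psi|_{-2}$.

\noindent(3) There are $\epsilon_k\to0$ such that, for large $k$ and $0<\la\le1$,
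\begin{align}
|Q(h,\mu)|_{L^1_k}&\le\epsilon_k|h|_{L^1_{k+\ga}}+C_k|h|_{p_1},\label{L1mu}\\
|(Q(h,g),\varphi)_k|&\le\big(\epsilon_k|g|_{L^1}|h|_{k+\ga/2}+C_k|g|_{k+p_1}|h|\big)|\varphi|_{k+\ga/2}+C_k\la^{-2s}|h|_{p_1}|\jv^{k+p_1}g|_{H^4_\la}|\varphi|_{k-2}.\label{L2big}
\end{align}
\end{Lem}

\begin{proof}
(1) Estimate \eqref{semi} follows from \eqref{mh}, \eqref{short} and \eqref{longW}. Let $u_i,w_j$ be Littlewood-Paley pieces at frequencies $2^i/r$ and $2^j/r$, with $i,j\ge0$. Taking $\la=2^{-\min(i,j)}r$ gives
\[
|(\mathcal Qu_i,w_j)|\lesssim r^{-2s}2^{2s\min(i,j)}|h|_{|p|+2p_0}|u_i||w_j|.
\]
Schur's test yields the first mapping property. The second follows by summing the bounds for $|\mathcal Q^*w_j|$.

(2) Lemma \ref{point} with $\la=1$ bounds $Q(h,\varphi)$ pointwise by $C\jv^{-p-2}(|h|_{p+3p_0}+\sm_h)$. Apply \eqref{mh} to $g=\jv^{-2}\psi$ with $\la=r$.

(3) From $\jv^k\le C_k\jb{v'}^k+2|v-v'|^k$ we get, pointwise,
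\[
\jv^k|Q(h,g)|\le2Q_1+Q_2,\qquad Q_1=\iint B|v-v'|^k|h'_*||g'|,
\]
where $Q_2=\jv^k|(Q-Q^\la)(h,g)|+C_kQ^\la(|h|,\jv^k|g|)$, and $Q_1=0$ for VPL. By \eqref{mh}, \eqref{short} and \eqref{longW},
\[
|Q_2|_{p_0}\le C_k\la^{-2s}|h|_{3p_0}|\jv^{k+2p_0}g|_{H^4_\la}.
\]
Test $Q_1$ against $\varphi$ and exchange primed and unprimed variables. For fixed $v$ and $\theta$, the mean of $\varphi(v')$, as a function of $z$, is a circular average of $\varphi(v+\cdot)$ dilated by $\sin\frac\theta2$. Its $L^{j'}$ norm is thus at most $\sin^{-3/j'}\frac\theta2\,|\varphi|_{L^{j'}}$. For $j=1,2$ it follows that
\[
|Q_1|_{L^j}\le\int\sin^{k-2}\tfrac\theta2\,d\beta\int|g(v)|\,\big||v-\cdot|^{k+\ga}h\big|_{L^j}dv.
\]
The angular integral tends to zero as $k\to\infty$, and $|v-v_*|^{k+\ga}\le2\jb{v_*}^{k+\ga}+C_k\jv^{k+\ga}$. The case $j=1$ gives \eqref{L1mu}. The case $j=2$, with $k-\ga/2$ in place of $k$, gives \eqref{L2big}.
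\end{proof}

\subsection{Coercivity}
We need the following form of Povzner's lemma.

\begin{Lem}\label{povz}
Let $k\ge4$ be even. Then $\cA_h\jv^k=\int h_*|z|^\ga\pi_k(v,v_*)dv_*$, where
\[
\big||z|^\ga\pi_k+\Lambda_k\jv^{k+\ga}\big|\le C_k\big(\jv^{k+\ga-1}\jb{v_*}^3+\jb{v_*}^{k+\ga}+\jv^k|z|^{\ga+1}\1_{|z|\le1}\big).
\]
Both $\Lambda_k$ and $\Lambda_{2k}-\Lambda_k$ tend to $+\infty$.
\end{Lem}

\begin{proof}
The function $\pi_k$ is a polynomial of degree at most $k$ that vanishes for $z=0$. For VPL this is clear. For VPB write $v'=v-z\sin^2\frac\theta2+\frac12|z|e\sin\theta$, and note that the mean over $e\perp z$ of a monomial in $|z|e$ is a polynomial in $z$. The leading term of $\pi_k(v,0)$ is $-\Lambda_k|v|^k$, with $\Lambda_k=2k$ for VPL and $\Lambda_k=\int(1-\cos^k\frac\theta2)d\beta$ for VPB. In the latter case the angles $\theta\approx k^{-1/2}$ give $\Lambda_k\ge\Lambda_{2k}-\Lambda_k\gtrsim k^s$.

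If $|v|\ge2\jb{v_*}$, then $|z|^\ga\pi_k=-\Lambda_k\jv^{k+\ga}+O(\jv^{k+\ga-1}\jb{v_*})$. If $|v_*|\ge2\jv$, both terms on the left are $O(\jb{v_*}^{k+\ga})$. Otherwise $\jv\approx\jb{v_*}$, and we use $|\pi_k|\lesssim|z|\jv^{k-1}$.
\end{proof}

\begin{Lem}\label{coer}
Let $H$ be a background.

\noindent(1) Let $\psi=c\jb Y^{-3/2-s}$ be an $r$-weight, $K\ge0$ and $a\in\{0,\frac{p_0}{2s}\}$. Put $\omega=c\jv^K\jb{Y/\jv^a}^{-3/2-s}$, $u=\omega g$ and $p=K+4a+3p_0$. Then
\[
(Q(H,g),\omega^2g)\le-c_0|\jv^{\ga/2}u|^2_{H^s}+Cr^{-2s}|u|^2_{p_0/2-sa}+Cr^{-s}|H|_p|\psi g|_p^2.
\]
\noindent(2) For all large even $\ka$, with $C$ depending on $\ka$ and on a bound for $|H|_{2\ka+p_0}$,
\[
(Q(H,g),g)_\ka\le-c_0|\jv^{\ka+\ga/2}g|^2_{H^s}-2|g|^2_{\ka+\ga/2}+C|g|^2.
\]
\end{Lem}

\begin{proof}
Let $\mathcal D(u)=\iiint BH_*(u'-u)^2$ for VPB, and $\mathcal D(u)=2\int(\mathsf a*H)\na u\cdot\na u$ for VPL. Uniformly over backgrounds,
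\begin{equation}\label{advw}
\mathcal D(u)\ge c|\jv^{\ga/2}u|^2_{H^s}-C|u|^2_{\ga/2}.
\end{equation}
For VPB this is established in the proof of \cite[Proposition 2.1]{AMUXY2}, following \cite{ADVW}, for $\ga>-3$ and all $H\ge0$ with mass bounded below and with mass, energy and entropy bounded above. Only the lower bound on $b$ matters, since $\mathcal D$ is monotone in $b$. For VPL we have $\mathsf a*H\gtrsim\jv^\ga I$, because a fixed amount of the mass of $H$ lies in a fixed ball and outside any sufficiently thin cylinder.

Let $\omega>0$ be a weight, $u=\omega g$ and $q=\omega'/\omega$. For VPB, $(Q(H,g),\omega^2g)=\iiint BH_*u(qu'-u)$, and
\begin{align*}
u(qu'-u)-\tfrac12(u'^2-u^2)&=-\tfrac12(u'-qu)^2+\tfrac12(q^2-1)u^2\le-\tfrac14(u'-u)^2+(q^2-q)u^2,\\
u(qu'-u)-\tfrac12(u'^2-u^2)&=-\tfrac12(u'-u)^2+(q-1)uu'.
\end{align*}
Given a function $\la=\la(v)$, use the first line for $|v-v'|\le\la$ and the second otherwise. Since $\iiint BH_*(u'^2-u^2)=\int c_Hu^2$, we obtain
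\begin{equation}\label{master}
\begin{split}
(Q(H,g),\omega^2g)\le{}&-\frac14\mathcal D(u)+\int\Big(\frac{c_H}2+\frac{\cA_H^\la\omega^2}{\omega^2}-\frac{\cA_H^\la\omega}\omega\Big)u^2\\
&+\iiint_{|v-v'|>\la}BH_*(q+1)|uu'|.
\end{split}
\end{equation}
For VPL the same inequality holds without the last term. Indeed, with $A=\mathsf a*H$, the left side equals
\[
-\int\omega^2A\na g\cdot\na g+\frac12\int(g^2\cA_H\omega^2+c_Hu^2).
\]
Moreover $\omega^2A\na g\cdot\na g\ge\frac12A\na u\cdot\na u-g^2A\na\omega\cdot\na\omega$, and $A\na\omega\cdot\na\omega=\frac12\cA_H\omega^2-\omega\cA_H\omega$.

All terms containing $\sm_H$ will be absorbed by \eqref{advw}. Indeed \eqref{mh} gives, for every $\epsilon>0$,
\[
\int\jv^a\sm_Hu^2\le\epsilon|\jv^{\ga/2}u|^2_{H^s}+C_\epsilon|u|^2_{\ga/2-1}.
\]

For (2) take $\omega=\jv^\ka$ and $\la=\infty$. By Lemma \ref{povz}, the bracket in \eqref{master} is at most
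\[
(C-\Lambda_{2\ka}+\Lambda_\ka)\jv^\ga+C'(\jv^{\ga-1}+\sm_H),
\]
with $C$ independent of $\ka$. This gives (2) for large $\ka$.

For (1) take $\la(v)=\min(1,r\jv^a)$. Differentiation shows that $\sM_{\la(v)}\omega^j\lesssim(1+r^{2s}\jv^a)\omega^j$ for $j=1,2$. By \eqref{short}, the bracket is
\[
O\big(r^{-2s}\jv^{p_0-2sa}+\jv^{p_0+a}+\jv^a\sm_H\big).
\]
This is acceptable, since $\jv^K\psi\le\omega\le\jv^{K+3a}\psi$.

In the last term of \eqref{master}, the part $|v-v'|>1$ equals $\int|u|\,(\omega Q^1(H,|g|)+Q^1(H,|u|))$. By \eqref{longW} it is $O(r^{-s}|H|_p|\psi g|_p^2)$. For the part $\la(v)<|v-v'|\le1$, restrict $v$ to a unit cube with center $v_0$. On $B_2(v_0)$ the weight $\omega$ is comparable to a multiple of $\jb{Y/\jb{v_0}^a}^{-3/2-s}$, which satisfies \eqref{W} with $r\jb{v_0}^a\ge\la(v_0)$ in place of $r$. So \eqref{longW} bounds this contribution by $C\la(v_0)^{-2s}\jb{v_0}^{p_0}\int_{B_2(v_0)}u^2$. Summing over the cubes completes the proof.
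\end{proof}

\subsection{Transport estimates}
The next lemma is a version, with a Lipschitz force, of the averaging lemma \cite{GLPS} and of a non-sharp form of Bouchut's estimate \cite{Bo}. The multiplier is of the type used by Lions and Perthame \cite{LP}. From now on $\vt=s/10$.

\begin{Lem}\label{kato}
Let $x$ range over $\R^3$ or a torus, and $t$ over an interval of length at most one. Suppose that $\int\|\na_xE\|_{L^\infty}dt\le1$ and $(\pa_t+v\cdot\na_x+E(t,x)\cdot\na_v)u=S$, where $u$ may take values in a Hilbert space. Then
\begin{equation}\label{katoest}
\frac NL\int\|P_N\Pi_Lu\|^2dt\lesssim\sup_t\|u\|^2+\int\iint_{|\xi|+|\eta|\le8N}|\widehat S||\widehat u|\,d\xi d\eta dt.
\end{equation}
If $S=S_1+S_2$, then
\begin{equation}\label{hypo}
\int\|u\|^2_{H^\vt_{x,v}}dt\lesssim\sup_t\|u\|^2+\int\big(\|u\|^2_{L^2_xH^s_v}+\|S_1\|^2_{L^2_xH_v^{-s}}+\|S_2\|^2_{H^{-\vt}_{x,v}}\big)dt.
\end{equation}
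\end{Lem}

\begin{proof}
We may assume $L<N$. Let $\chi^\circ\ge0$ be a radial cutoff to an annulus, with $\chi^\circ(\xi/N)=1$ on the frequencies of $P_N$. Put
\[
\mathfrak m(\xi,\eta)=\chi^\circ(\xi/N)\chi(\eta/N)\frac{\xi\cdot\eta}{N(L^2+|\eta|^2)^{1/2}}.
\]
This symbol is bounded and $\xi\cdot\na_\eta\mathfrak m\ge c\frac NL\chi^\circ(\xi/N)\1_{|\eta|\le L}-C$. Furthermore
\[
\frac d{dt}(\mathfrak mu,u)+\iint\xi\cdot\na_\eta\mathfrak m\,|\widehat u|^2=2\operatorname{Re}(S,\mathfrak mu)+([E\cdot\na_v,\mathfrak m]u,u).
\]
The symbol $\eta\mathfrak m$ is a sum of products of a function of $\xi$ and a function of $\eta$. The kernel of the first has first moment $O(1/N)$. The kernel of the second has $L^1$ norm $O(N)$, by a dyadic decomposition in $\eta$. So the commutator has norm $O(\|\na_xE\|_{L^\infty})$ on $L^2$, and \eqref{katoest} follows.

Taking $L\approx N^{1/2}$, we see that $\int\|P_Nu\|^2dt$ is at most $C(N^{-s}+N^{\vt-1/2})$ times the right side of \eqref{hypo}. Multiply by $N^{2\vt}$ and sum.
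\end{proof}

\begin{Lem}\label{linear}
Let $H,S\in C([0,T];\cS(\T^3\times\R^3))$, with $H(t,x,\cdot)$ a background, and let $E\in C([0,T];C^\infty(\T^3))$. For data in $\cS$, the equation
\[
(\pa_t+v\cdot\na_x+E\cdot\na_v)F=Q(H,F)+S
\]
has a unique solution in $C^1([0,T];\cS)$. It is nonnegative if $S=0$ and $F(0)\ge0$. Existence and uniqueness also hold for $\pa_tG=(\cB-M\chi_R)G$ with $M\ge0$.
\end{Lem}

\begin{proof}
Add $-\nu\mathcal O^JF$ to the right side, where $\mathcal O=1-\Delta_{x,v}+|v|^2$. Recall the Leibniz rule $\pa Q(h,g)=Q(\pa h,g)+Q(h,\pa g)$. By Lemma \ref{upper}, for a fixed large $J$ the other terms map the domain of $\mathcal O^{j+J-1}$ to that of $\mathcal O^j$, for every $j$. Duhamel's formula gives a solution in $C([0,T];\cS)$.

We claim that, for all $\alpha$ and all large even $\ka$,
\[
\sup_t\|\pa^\alpha F\|^2_\ka+\int_0^T\big(\|\jv^{\ka+\ga/2}\pa^\alpha F\|^2_{L^2_xH^s_v}+\nu\|\mathcal O^{J/2}\jv^\ka\pa^\alpha F\|^2\big)dt
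\]
is bounded uniformly in $\nu$. Argue by induction on $|\alpha|$. Lemma \ref{coer}(2) handles $Q(H,\pa^\alpha F)$. By Lemma \ref{upper}(1), the other Leibniz terms need only weighted $H^s_v$ norms of lower derivatives. Commutators with the transport operator are handled by Gronwall's lemma. Those with $\mathcal O^J$ have order less than $2J$, and are controlled by the $\nu$-terms of the same and lower levels. This proves the claim, and we let $\nu\to0$. The case $\alpha=0$ gives uniqueness. For $\cB$ one uses also \eqref{L2big} for $Q(\pa^\alpha G,\mu)$, and Lemma \ref{upper}(2) for the lower terms.

Finally, convexity gives Kato's inequality $Q(H,F)\operatorname{sgn}F\le Q(H,|F|)$. If $S=0$, then $\iint|F|$ does not increase while $\iint F$ is constant. Hence nonnegativity is preserved.
\end{proof}

\section{Macroscopic estimates and linear decay on torus}\label{secmacro}

Let $\mathbf P_0G$ be the combination of $[1,0]\mu$, $[0,1]\mu$, $[1,1]v\mu$, $[1,1]|v|^2\mu$, with constant coefficients, that has the same total masses, momentum and kinetic energy as $G$. Then $\mathbf P_0\cB=\cB\mathbf P_0=0$.

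\begin{Thm}\label{decay}
Let $n\ge1$, let $\ka$ be large and even, and let $\Theta$ be as in \eqref{mainest} with $\delta_0$ small. If $\mathbf P_0G_0=0$, then $\|e^{t\cB}G_0\|_\ka\lesssim\Theta(t)^2\|G_0\|_{\ka+8n}$.
\end{Thm}

\begin{proof}
By density we may take $G_0\in\cS$. Let $G=e^{t\cB}G_0$. Lemma \ref{coer}(2), \eqref{L2big} and $\|E\|\lesssim\|G\|_2$ give, for suitable $M$ and $R$,
\begin{equation}\label{linen}
\tfrac12\tfrac d{dt}\|G\|^2_\ka+\|G\|^2_{\ka+\ga/2}\le M(\chi_RG,G)_\ka.
\end{equation}
The same computation shows that $G^1=e^{t(\cB-M\chi_R)}G_0$ satisfies $\int_0^\infty\|G^1\|^2_{\ka+\ga/2}dt\le\|G_0\|_\ka^2$.

Put $S=M\chi_R\mu^{-1/2}G^1$ and solve
\[
\pa_tf_\pm+v\cdot\na_xf_\pm\mp E[\mu^{1/2}f]\cdot v\mu^{1/2}=(\mathbf Lf)_\pm+S_\pm,\qquad f(0)=0,
\]
where $\mathbf L$ is the symmetrized linearized collision operator. Let $\mathbf Pf=(a_\pm+v\cdot\mathbf b+(|v|^2-3)c)\mu^{1/2}$ be the orthogonal projection on its kernel. We use the known facts that $\mathbf L$ is symmetric and
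\[
-(\mathbf Lf,f)\approx|(\mathbf I-\mathbf P)f|_D^2,\qquad\text{for a norm }|f|_D\gtrsim|\jv^{\ga/2}f|_{H^s};
\]
see \cite{Guo02,GS,AMUXY1,DL} and \cite[Lemma 2.1]{DD}. The Galerkin method gives a solution whose $x$-derivatives all lie in $L^\infty_tL^2_{x,v}\cap L^2_{t,x}L^2_D$. By Lemma \ref{upper}, this regularity justifies \eqref{linen} for $G-G^1-\mu^{1/2}f$. Hence $G=G^1+\mu^{1/2}f$. The energy identity and the continuity equation give
\begin{equation}\label{micro}
\|f(T)\|^2+\int_0^T\|(\mathbf I-\mathbf P)f\|_D^2\,dt\lesssim\int_0^T\|S\|\|f\|_D\,dt.
\end{equation}

We estimate $\mathbf Pf$ by the usual moment method, cf.\ \cite[Section 3]{DD}. Fix a mode $\xi\ne0$ and omit hats. Put $\bar a=\frac12(a_++a_-)$, $\varrho=a_+-a_-$ and $w=|(\mathbf I-\mathbf P)f|_D+|S|$. There are moments $\mathbf q,\mathbf p,\mathbf j$ of $(\mathbf I-\mathbf P)f$ (heat flux, traceless stress and current) such that each of
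\begin{gather*}
\pa_t\bar a+i\xi\cdot\mathbf b,\qquad\pa_t\mathbf b+i\xi(\bar a+2c),\qquad\pa_tc+\tfrac i3\xi\cdot\mathbf b,\qquad\pa_t\mathbf q+i\xi c,\\
\pa_t\mathbf p+i(\xi\otimes\mathbf b+\mathbf b\otimes\xi-\tfrac23\xi\cdot\mathbf b\,I),\qquad\pa_t\varrho,\qquad\pa_t\mathbf j+i\xi(1+2|\xi|^{-2})\varrho
\end{gather*}
is $O(|\xi|w)$. For a small fixed $\epsilon$, the quantity
\[
\mathcal I=|\xi|^{-2}\operatorname{Re}\big[(\mathbf q,i\xi c)+\epsilon(\mathbf p,i\xi\otimes\mathbf b)+\epsilon^2(\mathbf b,i\xi\bar a)+(\mathbf j,i\xi\varrho)\big]
\]
therefore satisfies $|\mathcal I|\lesssim|f|^2$ and $\mathcal I'+c_0|\mathbf Pf|^2\lesssim w^2$. The zero mode of $\mathbf Pf$ is $O(\|G^1\|_{\ka+\ga/2})$, because $\mathbf P_0G=0$. Summing over $\xi$ and using \eqref{micro}, we get $\int_0^\infty\|f\|_D^2dt\lesssim\|G_0\|^2_\ka$. Returning to \eqref{linen},
\[
\sup_t\|G(t)\|^2_\ka+\int_0^\infty\|G\|^2_{\ka+\ga/2}dt\lesssim\|G_0\|_\ka^2.
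\]
Consequently $t\|G(t)\|^2_\ka\lesssim\int_0^t\|G\|_\ka^2\lesssim\|G_0\|^2_{\ka+2}$. Iterating $4n$ times gives the algebraic rate. If $\ga\ge0$ no weight is lost, so $e^{t\cB}$ is a strict contraction for large $t$ and the decay is exponential.
\end{proof}

\section{Uniqueness}\label{secuniq}

\begin{Thm}\label{uniq}
If $n_0$ is large enough, two admissible solutions $G^1,G^2$ on $\T^3$ with the same data coincide in each of the following cases:

(a) $s>\frac14$;\qquad(b) $\ga+2s\ge-1$;\qquad(c) $\jv^{n_0}\na_vG^2\in L^\infty_{t,x}L^2_v$.
\end{Thm}

Put $W=G^1-G^2$, $w=W_++W_-$, $\bar E=E^1-E^2$ and $H^1=F^1_++F^1_-$. Then $H^1$ is a background, and
\begin{equation}\label{diff}
(\pa_t+v\cdot\na_x\pm E^1\cdot\na_v)W_\pm=(\cK W)_\pm\mp\bar E\cdot\na_vF^2_\pm,\qquad(\cK W)_\pm=Q(H^1,W_\pm)+Q(w,F^2_\pm).
\end{equation}
Let $\ka$ be a large even number, fixed in Lemma \ref{field}, and take $n_0\ge2\ka+p_1$. Put $y(T)=\sup_{t\le T}\|W(t)\|_\ka$. By interpolation $y(T)\to0$ as $T\to0$.

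\begin{Lem}\label{stab}
For small $T$, $\displaystyle y(T)\lesssim\int_0^T\|\jv^\ka\na_vF^2\|_{L^\infty_xL^2_v}\|\bar E\|\,dt$.
\end{Lem}

\begin{proof}
Fix $0<\varsigma<\min(s,\frac12,\ga+2s+\frac32)$.

\medskip\noindent{\bf Step 1. Smoothing in the first argument.}
If $h$ is supported in $B_{2R}$, $R\ge1$, then
\begin{equation}\label{first}
|\mathcal L_hg|_{L^2(B_{2R})}\lesssim R^C|h|_{H^{-\varsigma}}|g|_{H^{2s}}.
\end{equation}
Indeed $\mathcal L_hg(v)=\int h(v-z)q(v,z)dz$, where $q(\cdot,z)$ has Fourier transform $-|z|^\ga\Psi(|z\wedge\eta|^2)\widehat g(\eta)$. For VPL, $\Psi(\tau)=\tau$. For VPB, \eqref{Lh} gives
\[
\Psi(\tau)=\int\big(1-J_0(\sqrt\tau\tan\tfrac\theta2)\big)\cos^{-3-\ga}\tfrac\theta2\,d\beta,
\]
with the Bessel function $J_0$. As $J_0(\sqrt{\,\cdot\,})$ is bounded and Lipschitz, $|\Psi(\tau)-\Psi(\tau')|\lesssim|\tau-\tau'|^s$ in both cases. Hence a smooth dyadic piece $|z|\approx\la$ of $|z|^\ga\Psi(|z\wedge\eta|^2)$ has $H^\varsigma_z$ norm $O(\la^{\ga+2s+3/2}(1+\la^{-\varsigma})|\eta|^{2s})$. Summing over $\la\lesssim R$ bounds $\chi_{4R}(z)q$ in $L^2_vH^\varsigma_z$ by $CR^C|g|_{H^{2s}}$. This gives \eqref{first}.

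\medskip\noindent{\bf Step 2. Averaging.}
We claim that, for $\tau\le1$,
\begin{equation}\label{aver}
\int_0^\tau\|W\|^2_{L^2_xH_v^{-\varsigma}}dt\lesssim\tau^{1+\varsigma/4}y(\tau)^2.
\end{equation}
Extend $W$ by zero to $t<0$. By Lemma \ref{upper}(1), $S=(\pa_t+v\cdot\na_x)W$ is $O(y)$ in $L^2_xH_v^{-3}$. For $h>0$,
\[
\widehat W(t,\xi,\eta)=\widehat W(t-h,\xi,\eta+h\xi)+\int_0^h\widehat S(t-h',\xi,\eta+h'\xi)\,dh'.
\]
Let $M=\tau^{-1/8}$ and $L=\tau^{-1/4}$. Restrict to $|\eta|\le M$ and average over $h\in[h_0,2h_0]$, where $h_0=\min(\tau,L/|\xi|)$. The second term is $O(\tau L^3y)$ in $L^2_{\xi,\eta}$. The first vanishes if $h_0=\tau$. Otherwise its squared $L^2_{t,\eta}$ norm is at most $2M/L$ times that of $\widehat W(\cdot,\xi,\cdot)$, because $\{h:|\eta-h\xi|\le M\}$ has length at most $2M/|\xi|$. So the left side of \eqref{aver} is $O(\tau(M^{-2\varsigma}+M/L+\tau^2L^6)y^2)$, as claimed.

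\medskip\noindent{\bf Step 3. Energy estimate.}
Pair \eqref{diff} with $\jv^{2\ka}W_\pm$ and use Lemma \ref{coer}(2). In $(Q(w,F^2_\pm),W_\pm)_\ka$ split both $w$ and $W$ by means of $\chi_R$. For the terms containing a factor $1-\chi_R$ use \eqref{L2big} with $\la=r_t$. For the remaining term use \eqref{first}, the bound $|F^2|_{H^{2s}}\lesssim1/t$, and \eqref{mh}. The terms in $\|W\|_{\ka+\ga/2}^2$ are absorbed, and we get
\[
\frac d{dt}\|W\|^2_\ka\lesssim\Big[\Big(\frac1{tR}+\frac{R^C}{t^{s'/s}}\Big)y+\frac{R^C}t\|W\|_{L^2_xH^{-\varsigma}_v}+\|\jv^\ka\na_vF^2\|_{L^\infty_xL^2_v}\|\bar E\|\Big]y.
\]
Take $R=t^{-\nu}$ with $\nu>0$ small, and apply \eqref{aver} on dyadic time intervals. The terms without $\bar E$ integrate to $O(T^\nu y(T)^2)$, which is absorbed.
\end{proof}

\begin{Lem}\label{field}
Let $s\le\frac14$ and $\ga+2s\ge-1$. If $\ka$ is large, then $\|\bar E(T)\|\lesssim T^{\frac1{2s}-\frac12}y(T)$ for small $T$.
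\end{Lem}

\begin{proof}
Let $R=T^{-\nu}$, and let $N_0\approx T^{\frac12-\frac1{2s}}$ be dyadic, so that $TN_0^{2s}\approx T^s$. We write $A\lessapprox A'$ for $A\lesssim R^CA'$, with $C$ independent of $\nu$ and $\ka$. This absorbs powers of $\log(1/T)$. We choose $\nu$ so small that all factors $R^C$ below are at most $T^{-s/2}$. Then we choose $\ka$ so that $R^{-\ka}\le T^{1/(2s)}$.

\medskip\noindent{\bf Step 1. A trilinear estimate.}
Let $Q_R$ be the Boltzmann operator with kinetic factor $\Phi(z)=|z|^\ga\chi_R(z)$. By Bobylev's formula \cite[Appendix]{ADVW},
\[
(Q_R(h,g),\varphi)=c\iint\mathfrak a(\eta_*,\eta)\widehat h(\eta_*)\widehat g(\eta-\eta_*)\overline{\widehat\varphi(\eta)}\,d\eta_*d\eta,
\]
where
\[
\mathfrak a=\int b\big(\tfrac\eta{|\eta|}\cdot\sigma\big)\big[\widehat\Phi(\eta_*-\eta^-)-\widehat\Phi(\eta_*)\big]d\sigma,\qquad\eta^-=\tfrac12(\eta-|\eta|\sigma).
\]
Since $3+\ga\ge2-2s$, we have $|\na^j\widehat\Phi|\lessapprox\jb\cdot^{2s-2-j}$ for $j=0,1$. With $L=\jb{\eta_*}$ and $M=|\eta|$, we claim that
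\[
|\mathfrak a|\lessapprox ML^{-2}\max(L,M)^{2s-1}.
\]
By the mean value theorem, the part $|\eta^-|\le L/2$ is $\lessapprox L^{2s-3}M\min(1,L/M)^{1-2s}$, as required. The other part occurs only if $L\lesssim M$. There the image of $b\,d\sigma$ on the sphere traced by $\eta^-$ has mass $O((M/L)^{2s})$ and surface density $O(M^{2s}L^{-2-2s})$. We use the density for the term $\widehat\Phi(\eta_*-\eta^-)$ where $|\eta_*-\eta^-|\le L$, and the mass for everything else. Each contribution is $\lessapprox M^{2s}L^{-2}$, which proves the claim. By Cauchy-Schwarz,
\begin{equation}\label{tri}
|(Q_R(\Delta_Lh,\Delta_{L'}g),\Delta_M\varphi)|\lessapprox\frac{M\max(L,L',M)^{2s-1}}{\min(L,L')^{1/2}}|\Delta_Lh||\Delta_{L'}g||\Delta_M\varphi|.
\end{equation}

Let $Q_0(h,g)=\Pi_{N_0}Q_R(\Pi_{N_0}h,\Pi_{N_0}g)$, and define $\cK_0$ like $\cK$, with $Q_0$ in place of $Q$. By \eqref{tri}, $Q_R$ and $Q_R-Q_0$ map $L^2\times L^2$ to $H^{-1}$ with norms $\lessapprox1$ and $\lessapprox N_0^{2s-1}$. Also $Q-Q_R$ vanishes when both arguments are supported in $B_{R/2}$. With Lemma \ref{upper}(1) this gives
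\begin{equation}\label{Kerr}
\|(\cK-\cK_0)W\|_{L^2_xH_v^{-1}}\lessapprox(N_0^{2s-1}+R^{-\ka})y,\qquad\|\cK_0^*\varphi\|_{L^2_xH^1_v}\lessapprox N_0^{2s}\|\varphi\|_{L^2_xH_v^1}.
\end{equation}

\medskip\noindent{\bf Step 2. The adjoint problem.}
From now on, derivatives and frequencies refer to the variables $(\tau,x/T,v)$ with $\tau=t/T\in[0,1]$. We keep the measure $dxdv$. In these variables the fields become $TE^i$. Admissibility gives $\|\na E^i(t)\|_{L^\infty}\lesssim\log(2/t)$ in the original variables, so the new fields satisfy the hypothesis of Lemma \ref{kato}. Let $\cT_\pm^i$ be the corresponding transport operators.

Let $\phi_1(x)$ have norm one in the original space $H^1(\T^3)$, and put $P=\sum_{N\le N_0^2}P_N$. Solve backward
\[
\cT^1_\pm\varphi_\pm=S_\pm,\qquad S=-T\chi_RP\cK_0^*\varphi,\qquad\varphi_\pm(1)=\pm\phi_1\chi_R.
\]
The map $\varphi\mapsto S$ is bounded from $L^2$ to $H^1$. So there is a solution in $C([0,1];H^1_{x,v})$, and it is supported in $|v|\le3R$. Let $\cY=\sup_\tau\|\varphi\|_{H^1}$. By \eqref{Kerr},
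\begin{equation}\label{Sv}
\|S\|_{L^2_xH^1_v}\lessapprox T^s\cY,\qquad\|\pa_\tau\varphi\|\lesssim R\cY.
\end{equation}
The key estimate is
\begin{equation}\label{key}
\|P_N\cK_0^*\varphi\|_{L^2_{\tau,x}H_v^{1/2}}\lessapprox N_0^{2s}N^{-1/2}\log(2N)\,\cY.
\end{equation}

To prove it, let $F$ be one of the $F^i_\pm$ and $\cT$ its transport operator. By \eqref{semi}, $\|\cT F\|_{L^\infty_xL^2_v}\lesssim1/\tau$. Put $\varphi_M=\Delta_M\varphi$, and regard $U=F(\tau,x,v)\,\varphi_M(\tau,x,\cdot)$ as a function of $(\tau,x,v)$ with values in $L^2(\R^3)$. Then
\[
\|U\|\lesssim\cY/M,\qquad\|\cT U\|\lesssim(\tau^{-1}+R)\cY.
\]
Use \eqref{katoest} on $[1/N,1]$ and the trivial bound on $[0,1/N]$. This gives
\[
\|P_N\Delta_{L'}U\|_{L^2_\tau L^2}\lessapprox\Gamma:=\Big(\frac{L'}{NM}\Big)^{1/2}\log(2N)\,\cY.
\]
Let $k_N$ be the kernel of $P_N$. For any bilinear map $\mathcal G$ acting in velocity only,
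\begin{equation}\label{comm}
P_N\mathcal G(F,\varphi_M)-\mathcal G(P_NF,\varphi_M)=\int k_N(x')\,\mathcal G\big(F(x-x'),\varphi_M(x-x')-\varphi_M(x)\big)dx'.
\end{equation}
Moreover $\int|k_N(x')|\,\|\varphi_M(\cdot-x')-\varphi_M\|dx'\lesssim\cY/\max(N,M)\lesssim\Gamma$. Taking for $\mathcal G$ the tensor product, we conclude that
\[
\big\||P_N\Delta_{L'}F|_{L^2_v}\,|\varphi_M|_{L^2_v}\big\|_{L^2_{\tau,x}}\lessapprox\Gamma.
\]
Now $\cK_0^*\varphi$ is a finite sum of terms $\mathcal G(F,\varphi)$, where $(\mathcal G(F,\varphi),u)$ is $(Q_0(F,u),\varphi)$ or $(Q_0(u,F),\varphi)$. By \eqref{comm} and \eqref{tri},
\[
L^{1/2}\|P_N\Delta_L\mathcal G(\Delta_{L'}F,\varphi_M)\|_{L^2_{\tau,x,v}}\lessapprox L^{1/2}\frac{M\max(L,L',M)^{2s-1}}{\min(L,L')^{1/2}}\Gamma\le N_0^{2s}N^{-1/2}\log(2N)\cY.
\]
Summing over $L,L',M\le N_0$ proves \eqref{key}.

\medskip\noindent{\bf Step 3. Bound for $\cY$.}
Let $\mathcal Z=\cY+\sup_{N,L}(N/L)^{1/2}\|P_N\Pi_L\na_x\varphi\|_{L^2_{\tau,x,v}}$, which is finite by \eqref{katoest}. Then
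\[
\|P_N\na_x\varphi\|_{L^2_{\tau,x}H_v^{-1/2}}\lesssim N^{-1/2}\log(2N)\mathcal Z.
\]
Combining this with \eqref{key} and summing over $N\lesssim N_0^2$, we get
\[
\int_0^1\iint|\widehat{\na_xS}||\widehat{\na_x\varphi}|\lessapprox T^s\mathcal Z^2.
\]
Apply the energy estimate to $\varphi$ and $\na_{x,v}\varphi$, using also \eqref{Sv}, and apply \eqref{katoest} to $\na_x\varphi$. The result is $\mathcal Z^2\lesssim\|\varphi(1)\|^2_{H^1}+T^{s/2}\mathcal Z^2$. Hence $\cY\lesssim R^{3/2}$ for small $T$.

\medskip\noindent{\bf Step 4. Duality.}
By \eqref{diff} and $W(0)=0$,
\[
(W,\varphi)\big|_{\tau=1}=T\int_0^1\Big[((\cK-\cK_0)W,\varphi)+\big((1-P\chi_R)W,\cK_0^*\varphi\big)+\sum_\pm\pm(\bar EF^2_\pm,\na_v\varphi_\pm)\Big]d\tau.
\]
The left side is $\int(\rho^1-\rho^2)(T)\phi_1dx+O(R^{2-\ka}y)$. Write $1-P\chi_R=(1-P)+P(1-\chi_R)$. Summing \eqref{key} over $N>N_0^2$ gives $\|(1-P)\cK_0^*\varphi\|_{L^2_{\tau,x,v}}\lessapprox N_0^{2s-1}$. With \eqref{Kerr}, the supremum over $\phi_1$ yields
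\[
\|\bar E(T)\|\lessapprox(TN_0^{2s-1}+R^{-\ka})y(T)+T\sup_{t\le T}\|\bar E(t)\|.
\]
Thus $\|\bar E(T)\|\lesssim T^{\frac1{2s}-\frac12}y(T)+T^{1/2}\sup_{t\le T}\|\bar E\|$ for all small $T$. The right side increases with $T$, so its last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Admissibility gives $\|\jv^\ka\na_vF^2\|_{L^\infty_xL^2_v}\lesssim t^{-1/(2s)}$. The continuity equation gives $\|\bar E(t)\|\lesssim ty(t)$. In cases (a) and (c), Lemma \ref{stab} then yields $y(T)\le\frac12y(T)$ for small $T$. In case (b) with $s\le\frac14$ the same follows from Lemma \ref{field}. So $y(T)=0$. The hypotheses are preserved when the time origin is moved forward, and we iterate.
\end{proof}

\section{Proof of the main results in torus}\label{sectorus}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is contained in Theorem \ref{uniq}. For existence we use Theorem \ref{local} and its notation, with $m=4n+12$ and $K\ge mn$. Let $\ka$ be as in Theorem \ref{decay}, and put $p=K'+\ka+8n+p_1$. Choose $k$ with $k/(m+3)\ge4p+2$, and put $l=k+2$. Then $\|G_0\|_*\lesssim\ve$. We shrink $\ve_1\le1$ so that the local solutions are admissible.

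Let $t_j=jT_0/2$. As long as $\|G(t_j)\|_*\le\ve_1$, we restart at $t_j$. By Theorem \ref{uniq}(c) the new solution agrees with the old one on $[t_j,t_{j+1}]$. Suppose that $\mathcal M=\max_{j\le J}\|G(t_j)\|_*\le\ve_1$, so that $G$ is defined on $[0,t_{J+2}]$. All constants below are independent of $J$.

By \eqref{locest}, $\|\jv^{4p}G\|_{H^{m-4}}\lesssim\mathcal M$ on $[t_1,t_{J+2}]$. Let $Z(t)=\sup_{t_1\le\tau\le t}\Theta(\tau)^{-2}\|G(\tau)\|$. Interpolation gives
\begin{equation}\label{glob}
\|\jv^pG(t)\|_{H^{n+2}}\lesssim Z(t)^{3/4}\mathcal M^{1/4}\Theta(t)^{3/2}\qquad(t\ge t_1).
\end{equation}
By \eqref{semi}, $\|\mathcal N(G)\|_{\ka+8n}$ is bounded by the square of the left side. By \eqref{cons}, so is $\|\mathbf P_0G\|$. Apply Duhamel's formula from $t_1$ to $(1-\mathbf P_0)G$. Theorem \ref{decay} and $\int_0^t\Theta(t-\tau)^2\Theta(\tau)^3d\tau\lesssim\Theta(t)^2$ give $Z\lesssim\ve+Z^{3/2}$. Since $Z$ is continuous and $Z(t_1)\lesssim\ve$, we get $Z\lesssim\ve$ if $\ve_0$ is small.

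Now \eqref{glob}, together with Theorem \ref{local} on $[0,t_1]$, gives
\[
\int\mathsf n[G]\,dt\lesssim1,\qquad\int\|G\|_{p_1}dt\lesssim\ve+\ve^{3/4}\mathcal M^{1/4}.
\]
Applying \eqref{locmom} on consecutive intervals and using \eqref{glob} again, we find
\[
\|G(t_j)\|_*\lesssim\ve+\ve^{3/4}\mathcal M^{1/4}\qquad(j\le J+1).
\]
Hence $\mathcal M\lesssim\ve$, and $\|G(t_{J+1})\|_*\le C\ve\le\ve_1$. By induction the solution is global. Finally \eqref{mainest} follows from \eqref{locest} for $t\le t_1$ and from \eqref{glob} for $t\ge t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
We use the profiles
\begin{align*}
\zeta(v)&=\chi(v)e^{iNv_1},&&R=\la=1,&&\text{if }s<\tfrac12,\\
\zeta(v)&=\chi(v-Re_1)e^{i\la|v|^2/2},&&N=\la R,\quad\la,R\ge1,&&\text{if }s\ge\tfrac12\text{ and }\ga+2s<1.
\end{align*}
In both cases $\na_v\zeta-iNe_1\zeta=O(\la)$.

\medskip\noindent{\bf Step 1. The collision term.}
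We claim that
\begin{equation}\label{illQ}
|(Q(\mu^{1/2}h,\mu^{1/2}u),\mu^{-1/2}\zeta)|\le\mathcal C\,|h||u|,
\end{equation}
with $\mathcal C=CN^{2s}$ in the first case and $\mathcal C=C_\la(1+R^{\ga+2s})$ in the second. The first case is \eqref{semi} at scale $1/N$.

In the second case, for VPB, the pairing equals $\iiint Bh_*u\,[\mu^{1/2}(v'_*)\zeta'-\mu_*^{1/2}\zeta]$. With $y=v'-v$, conservation of energy gives
\[
\mu^{1/2}(v'_*)\zeta'=e^{i\la(|v|^2+|v_*|^2)/2}\,\chi(v+y-Re_1)\,\big(\mu^{1/2}e^{-i\la|\cdot|^2/2}\big)(v_*-y).
\]
By Taylor's formula in $y$ and \eqref{mom}, the part $|y|\le1$ and the loss term for $|y|>1$ are at most
\[
C_\la\iint_{|v-Re_1|\le3}\big(|z|^{\ga+2s}+|z|^{\ga+1}\1_{|z|\le1}\big)\mu_*^{1/4}|h_*u|\,dvdv_*\le C_\la(1+R^{\ga+2s})|h||u|.
\]
By Cauchy-Schwarz and \eqref{mom}, the square of the gain term for $|y|>1$ is at most
\[
\iiint_{|y|>1}B|z|^{-\ga-2s}h_*^2u^2\cdot\iiint_{|y|>1}B|z|^{\ga+2s}\mu_*|\zeta|^2\lesssim R^{2\ga+4s}|h|^2|u|^2.
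\]
For VPL we compute $\cA_{\mu^{1/2}h}(\mu^{-1/2}\zeta)$ directly. Using $\mathsf a(z)v=\mathsf a(z)v_*$ and $|v|\le|z|+|v_*|$, we arrive at the same double integral. This proves \eqref{illQ}.

\medskip\noindent{\bf Step 2. The data.}
Let $\Lambda_j=16^j$. Choose profiles $\zeta_j$ whose parameters satisfy
\begin{equation}\label{param}
\Lambda_j(\Lambda_jR_j+\la_j+\mathcal C_j)/N_j\le4^{-j}.
\end{equation}
In the first case take $N_j\ge2N_{j-1}$ large. In the second take $\la_j$ large, and then $R_j\ge R_{j-1}+4$ large. This is where the hypothesis on $(\ga,s)$ enters. For small $\ve>0$ put $f_{0,-}=0$ and
\[
f_{0,+}=\ve\mu^{1/2}\cos x_1+\ve\sum_{j\ge1}2^{-j}\big(|\zeta_j(v)|+\operatorname{Re}\zeta_j(v)\big)+\pi_0(v).
\]
Here $\pi_0=O(\ve)$ lies in a fixed five-dimensional subspace of $C_c^\infty$, and is chosen so that \eqref{cons} holds. Then $\|f_0\|_{\mathbb A}\lesssim\ve$, $F_0\ge0$, and $E_0=\ve\sin x_1\,e_1$. Let $u=\mu^{-1/2}F_+$. Integration by parts in $v_1$ and \eqref{param} give
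\begin{equation}\label{init}
\iint u(0)\zeta_j\,dxdv=\tfrac12(2\pi)^3\ve2^{-j}\int\chi^2dv+O(4^{-j}).
\end{equation}

\medskip\noindent{\bf Step 3. Contradiction.}
Suppose that a solution with $f\in L^\infty(0,T;\mathbb A)$ exists. Constants may now depend on it. It is weakly continuous in time, so the bound in $\mathbb A$ holds for every $t<T$. The continuity equation, mode by mode, gives $\|E(t)-E_0\|_{L^\infty}\lesssim t$. Test the equation for $F_+$ with $\mu^{-1/2}\varphi$, where
\[
\varphi=\zeta_j(v)\exp(-iN_jt\,\ve\sin x_1),\qquad0\le t\le T_j:=\Lambda_j/N_j,
\]
and $j$ is large. The field $E_0$ cancels against $\pa_t\varphi$, and pointwise
\[
\big|(\pa_t+v\cdot\na_x+E\cdot\na_v+\tfrac12E\cdot v)\varphi\big|\lesssim\Lambda_jR_j+\la_j.
\]
By \eqref{illQ} and \eqref{param}, $\iint u\varphi$ changes by $O(4^{-j})$ on $[0,T_j]$. By van der Corput's lemma, all Fourier coefficients of $e^{-i\ve\Lambda_j\sin x_1}$ are $O((\ve\Lambda_j)^{-1/3})$. Hence
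\[
\Big|\iint u\varphi\,(T_j)\Big|\lesssim2^{-4j/3}\|u(T_j)\|_{\mathbb A}\lesssim2^{-4j/3}.
\]
This contradicts \eqref{init} as $j\to\infty$.
\end{proof}

\section{Proof of the main result in finite channel}\label{secchannel}

\begin{proof}[Proof of Theorem \ref{channel}]
Extend $G_0$ to be $4$-periodic in $x_1$ and invariant under $(x_1,v_1)\mapsto(2-x_1,-v_1)$. The extension is then invariant under the reflection about $x_1=-1$ as well. Its weighted $L^2_vL^\infty_x$ norm is unchanged. It satisfies all of \eqref{cons}, since the first component of the momentum vanishes by symmetry.

The periods of the torus play no role in the proof of Theorem \ref{main}, so that theorem holds on $(\R/4\Z)\times\T^2$. By the last assertion of Theorem \ref{local}, the solution can be taken symmetric. For $t>0$, $G$ is continuous, and $\phi$ is $C^1$ and even about $x_1=\pm1$. So \eqref{spec} holds. Uniqueness follows from Theorem \ref{uniq}, applied to the extensions.
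\end{proof}

\section{Local existence}\label{secloc}

Let $m\ge8$ and $K\ge4mp_1/\vt$. Put $a=p_0/(2s)$ and $K'=K+3a$. For an even number $k$ define
\begin{align*}
\|G\|_*&=\|\jv^{K'}G\|_{L^2_vL^\infty_x}+\|G\|_{L^1_k},\\
\mathsf n[G]&=\|E[G]\|_{L^\infty}+\big\|(|z|^{\ga+1}\1_{|z|\le1})*_v|G|\big\|_{L^\infty}.
\end{align*}
Here $\|G\|_{L^1_k}=\iint\jv^k|G|\,dxdv$.

\begin{Thm}\label{local}
There is $A=A(m,s)$ such that, for every sufficiently large even $k$, there are $T_0,\ve_1>0$ with the following property. If $\mu+G_0\ge0$, $\int\rho_0\,dx=0$ and $\|G_0\|_*\le\ve_1$, then \eqref{VP} has a solution $G\in C([0,T_0];L^2)$ with $\mu+G\ge0$ and
\begin{gather}
\sum_{|\alpha|\le m-4}\Big(\|\jv^{K/m}\sD_t^\alpha G\|_{L^\infty_xL^2_v}+t^A\|\jv^{\frac k{m+3}}\sD_t^\alpha G\|_{L^\infty}\Big)+t^{1/2}\mathsf n[G]\lesssim\|G_0\|_*,\label{locest}\\
\|G(t)\|_{L^1_k}\le\exp\Big(C\int_0^t\mathsf n[G]\,d\tau\Big)\Big(\|G_0\|_{L^1_k}+C\int_0^t\|G\|_{p_1}d\tau\Big).\label{locmom}
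\end{gather}
If $G_0$ has the reflection symmetry of Section \ref{secchannel}, then $G$ can be chosen to have it too.
\end{Thm}

We work with the norms
\begin{gather*}
[G]^2_{t,j,p}=\sup_{x_0}\sum_{|\alpha|\le j}\fint_{B_{\ell_t}(x_0)}|\sD_t^\alpha G(x,\cdot)|_p^2\,dx,\\
\|G\|_X=\sup_{0<t\le T_0}\big([G(t)]_{t,m,0}+[G(t)]_{t,0,K}+\|G(t)\|_{L^1_k}\big)+\int_0^{T_0}\|G\|_{L^1_{k+\ga}}dt.
\end{gather*}
Let $\sH^j$ be the Sobolev space built on $(\ell_t\na_x,r_t\na_v)$. Take a partition of unity into cells of size $\ell_t$ in $x$ and $r_t$ in $v$. On each cell $\jv$ is essentially constant, so interpolation and H\"older's inequality give
\begin{equation}\label{interp}
\|\jv^{\theta p+(1-\theta)p'}u\|_{\sH^{\theta j}}\lesssim\|\jv^pu\|^\theta_{\sH^j}\|u\|_{p'}^{1-\theta},\qquad0<\theta<1.
\end{equation}
Together with Sobolev's inequality in $x$, this gives
\begin{equation}\label{X1}
[G]_{t,m-1,K/m}+\sum_{|\alpha|\le m-3}\|\jv^{K/m}\sD^\alpha_tG\|_{L^\infty_xL^2_v}\lesssim\|G\|_X.
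\end{equation}
The Gagliardo-Nirenberg inequality between $H^m$ and $L^1$ on each cell gives, with $A=A(m,s)$,
\begin{equation}\label{X2}
|\sD_t^\alpha G(t,x,v)|\le C_kt^{-A}\jv^{-k/(m+3)}\|G\|_X\qquad(|\alpha|\le m-4).
\end{equation}
By \eqref{X1}, $\|G\|_{L^\infty}\lesssim r_t^{-3/2}\|G\|_X$. Splitting the convolution in $\mathsf n$ at $|z|=r_t$, we obtain
\begin{equation}\label{X3}
\mathsf n[G(t)]\lesssim(1+r_t^{1-2s})\|G\|_X\lesssim t^{-1/2}\|G\|_X.
\end{equation}
Let $\delta=\frac18(1-s'/s)$ and $p=K+4a+3p_0$. We require $k/(m+3)\ge p+2+pA/\delta$. Using \eqref{X2} where $\jv^p>t^{-\delta}$, we get the pointwise bound
\begin{equation}\label{X4}
\jv^p|G|\le t^{-\delta}|G|+C_k\jv^{-2}\|G\|_X.
\end{equation}

Given $g$, put $h=g_++g_-$, $H=2\mu+h$ and $E=E[g]$. Consider the linear problem
\begin{equation}\label{linprob}
\cT_\pm G_\pm:=(\pa_t+v\cdot\na_x\pm E\cdot\na_v)G_\pm=Q(H,G_\pm)+Q(h,\mu)\pm E\cdot v\mu.
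\end{equation}
Equivalently, $F=\mu+G$ solves $\cT_\pm F_\pm=Q(H,F_\pm)$.

\begin{Lem}\label{apriori}
Let $\epsilon>0$. Take $k$ large, and then $T_0$ and $\ve_2$ small. If $g\in C([0,T_0];\cS)$, $\mu+g\ge0$, $\|g\|_X\le\ve_2$ and $G(0)\in\cS$, then the solution of \eqref{linprob} satisfies $\mu+G\ge0$ and
\[
\|G\|_X\le C\|G(0)\|_*+\epsilon\|g\|_X.
\]
\end{Lem}

\begin{proof}
By \eqref{X1}, $H$ is a background. Lemma \ref{linear} gives the solution and its sign, and $\|G\|_X<\infty$. In Steps 1--3 we fix $T\le T_0$, a point $x_0$ and a species, whose index we omit. We write $r=r_T$, $\ell=\ell_T$ and $\sD=\sD_T$, so that $r^{2s}=T$ and $\ell=Tr$. Functions are extended periodically, and integrals are taken over $\R^3_x\times\R^3_v$.

\medskip\noindent{\bf Step 1. The weight.}
The field is the convolution of the charge density of $g$ with a kernel whose $j$-th derivatives are $O(|x|^{-2-j})$. Cutting the kernel with $\chi(x/\ell)$ splits $E$ into a near part $E^\flat$ and a far part $E^\sharp$. The density is bounded by \eqref{X1}. Hence, for $0\le t\le T$,
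\[
|E|\lesssim\|g\|_X,\qquad|E^\flat|\lesssim\ell,\qquad|\na^jE^\sharp|\lesssim\ell^{1-j}\log(2/T)\quad(j\ge1).
\]
Let $\mathsf X(\tau;t,x,v)$ solve $\ddot{\mathsf X}=\pm E^\sharp(\tau,\mathsf X)$, with position $x$ and velocity $v$ at time $t$. Put
\[
Y=\frac{\mathsf X(T;t,x,v)-x_0}\ell,\qquad\psi=\ell^{-3/2}\jb Y^{-3/2-s},\qquad\omega=\ell^{-3/2}\jv^K\jb{Y/\jv^a}^{-3/2-s}.
\]
In the variables $(t/T,x/\ell,v/r)$, all spatial derivatives of the force $TE^\sharp/r$ are $O(T^2\log(2/T))=O(T)$. Differentiating the characteristic equation therefore gives
\[
\ell\na_xY=I+O(T),\qquad\na_vY=\frac{T-t}\ell\big(I+O(T)\big),\qquad\sD^\alpha Y=O(T)\quad(|\alpha|\ge2).
\]
Also $\cT Y=\pm E^\flat\cdot\na_vY=O(T)$. Thus $\psi(t,x,\cdot)$ is an $r$-weight, and
\begin{equation}\label{psi}
|\sD^\alpha\psi|\lesssim\psi,\qquad|\cT\psi|\lesssim\psi,\qquad|\cT\omega|\lesssim\omega,\qquad\sup_{t,v}\int\psi^2dx\lesssim1.
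\end{equation}
At $t=T$ we have $\psi\gtrsim\ell^{-3/2}$ for $x\in B_\ell(x_0)$.

\medskip\noindent{\bf Step 2. Estimate without derivatives.}
Let $u=\omega G$. Since $\omega\le\jv^{K'}\psi$, \eqref{psi} gives $\|u(0)\|\lesssim\|G(0)\|_*$. By \eqref{X4} and \eqref{psi},
\[
\sup_x|h|_p\lesssim t^{-\delta}\|g\|_X,\qquad\|\psi G\|_p\lesssim t^{-\delta}\|u\|+\|G\|_X.
\]
Lemma \ref{coer}(1) and Lemma \ref{upper}(2) now give
\[
\frac d{dt}\|u\|^2\lesssim T^{-1}\|u\|^2+T^{-1/2}t^{-\delta}\big(t^{-2\delta}\|u\|^2+\|G\|_X^2\big)+T^{8\delta-1}t^{-\delta}\|g\|_X\|u\|.
\]
As $\delta\le\frac18$, Gronwall's lemma on $[0,T]$ yields
\begin{equation}\label{zero}
Z:=\sup_{t\le T}\|\psi G\|_K\lesssim\|G(0)\|_*+T^\delta(\|G\|_X+\|g\|_X).
\end{equation}

\medskip\noindent{\bf Step 3. Estimate of derivatives.}
Let $t\in[T/2,T]$, so that the scales at times $t$ and $T$ are comparable. Put $p_2=p_0+2$ and
\[
u_\alpha=\psi\sD^\alpha G,\qquad N=\|\jv^{p_1}\psi G\|_{\sH^m},\qquad\zeta=T^\delta\|g\|_X.
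\]
We claim that, for $|\alpha|\le m$,
\begin{equation}\label{rem}
T\cT u_\alpha=T\psi Q(H,\sD^\alpha G)+R_1+R_2,\qquad\|\jv^{p_2}R_1\|_{L^2_xH_r^{-s}}+\|\jv^{p_2}R_2\|_{\sH^{-\vt}}\lesssim N+\zeta.
\end{equation}

Consider first the transport terms. The commutator $T[\sD^\alpha,v\cdot\na_x]$ is a combination of $\sD^{\alpha'}$ with $|\alpha'|=|\alpha|$. The map from the density to $\na E^\flat$ is bounded on $L^2$, and its kernel is supported in $B_{2\ell}$. So by \eqref{X1}, for $1\le|\alpha_1|\le m$, the quadratic mean of $Tr^{-1}\sD^{\alpha_1}E$ on any ball of radius $\ell$ is $O(T\|g\|_X)$. For $|\alpha_1|\le m-2$ this bound holds pointwise. In the terms $Tr^{-1}\psi\,\sD^{\alpha_1}E\cdot r\na_v\sD^{\alpha_2}G$, apply Sobolev's inequality in $x$ to one of the factors, on each cube of side $\ell$. These terms, and those coming from $\cT\psi$ and $E\cdot v\mu$, are thus $O(N+\zeta)$ in $\|\cdot\|_{p_2}$. We put them in $R_2$.

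The terms $T\psi Q(\sD^{\alpha_1}H,\sD^{\alpha_2}G)$ with $1\le|\alpha_1|\le m-3$ form $R_1$. They are bounded by Lemma \ref{upper}(1) and \eqref{X1}, since $|\alpha_2|+s\le m$.

For the other collision terms we use two bounds, valid for any $h_1,G_1$ and for $\varphi$ bounded in $\cS$:
\begin{equation}\label{bil}
T\|\psi Q(h_1,G_1)\|_{p_2}\lesssim[h_1]_{T,0,p_1}\|\jv^{p_1}\psi G_1\|_{\sH^6},\qquad T\|\psi Q(h_1,\varphi)\|_{p_2}\lesssim T^\delta[h_1]_{T,0,p_1}.
\end{equation}
They follow from Lemma \ref{upper}(1),(2), Sobolev's inequality on cubes of side $\ell$, and \eqref{psi}. With \eqref{X1} they handle all terms in which the first argument carries fewer than $m$ derivatives.

There remain $Q(\sD^\alpha H,G)$ and $Q(\sD^\alpha h,\mu)$ with $|\alpha|=m$, where the first argument is controlled only without a weight. Split $H=\sum_jH_j$ smoothly into pieces with $\jv\approx2^j$. Then
\[
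[H_j]_{T,m,p_1}\lesssim2^{jp_1},\qquad[H_j]_{T,m-1,p_1}\lesssim2^{j(p_1-K/m)}.
\]
By \eqref{bil}, $T\jv^{p_2}\psi Q(\sD^\alpha H_j,G)$ is $O(2^{jp_1}N)$ in $L^2$. Moving one derivative by $Q(\sD h_1,G)=\sD Q(h_1,G)-Q(h_1,\sD G)$, we see that it is $O(2^{j(p_1-K/m)}N)$ in $\sH^{-1}$. So it is $O(2^{j(p_1-\vt K/m)}N)$ in $\sH^{-\vt}$, which is summable. The same argument applies to $Q(\sD^\alpha h,\mu)$, with $\zeta$ in place of $N$. This proves \eqref{rem}.

Let $\tau=t/T$ and $\theta=m/(m+\vt)$. Let $\varpi=(\tau-\frac12)^J$, with $J$ so large that $\varpi'\lesssim\varpi^\theta$. With suprema and integrals over $\tau\in[\frac12,1]$, put
\begin{gather*}
\mathcal I=\sum_{|\alpha|\le m}\Big(\sup\varpi^2\|u_\alpha\|^2+\int\varpi^2\|\jv^{\ga/2}u_\alpha\|^2_{L^2_xH^s_r}d\tau\Big),\\
\mathcal J=\int\varpi^2\|\jv^{-p_2}\psi G\|^2_{\sH^{m+\vt}}d\tau,\qquad\mathcal R=\zeta^2+\int\varpi^{2\theta}N^2d\tau.
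\end{gather*}
The energy estimate for \eqref{rem}, using Lemma \ref{coer}(1) with $\omega=\psi$, gives
\[
\mathcal I\lesssim\mathcal R+(\mathcal R\mathcal J)^{1/2}.
\]
Next apply \eqref{hypo} to $\varpi\jv^{-p_2}u_\alpha$, in the variables $(\tau,x/\ell,v/r)$. The term $T\psi Q(H,\sD^\alpha G)$ goes into $S_1$ by Lemma \ref{upper}(1), since $p_0-p_2\le\ga/2$. We get
\[
\mathcal J\lesssim\mathcal I+\mathcal R.
\]
Finally $(1-\theta)K-\theta p_2\ge p_1$, so \eqref{interp} gives $\mathcal R\lesssim\zeta^2+\mathcal J^\theta Z^{2-2\theta}$. These three inequalities imply $\mathcal I\lesssim Z^2+\zeta^2$. Evaluate at $t=T$, take the supremum over $x_0$, and use \eqref{zero}:
\begin{equation}\label{top}
[G(T)]_{T,m,0}+[G(T)]_{T,0,K}\lesssim\|G(0)\|_*+T_0^\delta(\|G\|_X+\|g\|_X).
\end{equation}

\medskip\noindent{\bf Step 4. Moments.}
Multiply \eqref{linprob} by $\jv^k\operatorname{sgn}G_\pm$ and integrate over $\T^3\times\R^3$. We use Kato's inequality, Lemma \ref{povz} with $\Lambda_k\ge2$, and \eqref{L1mu}. After interpolating the moment of order $k+\ga-1$, we obtain
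\begin{equation}\label{moment}
\begin{split}
\frac d{dt}\|G\|_{L^1_k}+\|G\|_{L^1_{k+\ga}}\le{}&\big(2\epsilon_k+C_k\|G\|_{L^\infty_xL^1_v}\big)\|g\|_{L^1_{k+\ga}}\\
&+C_k\big(\mathsf n[g]\|G\|_{L^1_k}+\|G\|_{L^1}+\|g\|_{p_1}\big).
\end{split}
\end{equation}
By \eqref{X1} and \eqref{X3}, the time integral of the right side is at most
\[
2\epsilon_k\|g\|_X+C_k(\ve_2+T_0^{1/2})(\|G\|_X+\|g\|_X).
\]
Add \eqref{top}. Choosing $k$ large, and then $T_0$ and $\ve_2$ small, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $j_\nu\ge0$ be a radial mollifier in $(x,v)$ of radius $\nu^3$, and put $J_\nu G=(1-\nu)\chi(\nu v)\,j_\nu*G$. For $|v|\le2/\nu$ we have $j_\nu*\mu\le e^{C\nu^2}\mu$. So for small $\nu$, $J_\nu$ preserves the condition $\mu+G\ge0$. Moreover $\|J_\nu G\|_*\le2\|G\|_*$ and $\|J_\nu G\|_X\le C_m\|G\|_X$, with $C_m$ independent of $k$.

Apply Lemma \ref{apriori} with $\epsilon=1/(2C_m)$, and let $C$ be its constant. The set
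\[
\mathcal X=\{\tilde G\in C([0,T_0];L^2):\ \mu+\tilde G\ge0,\ \|\tilde G\|_X\le4C\|G_0\|_*\}
\]
is closed and convex. Map $\tilde G\in\mathcal X$ to the solution of \eqref{linprob} with $g=J_\nu\tilde G$ and data $J_\nu G_0$. For small $\ve_1$ this maps $\mathcal X$ into itself. For fixed $\nu$ the image is bounded in $C^1([0,T_0];\cS)$, by the proof of Lemma \ref{linear}, and is therefore precompact. The map is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point $G^\nu$. For symmetric data we restrict $\mathcal X$ to symmetric functions, which the map preserves.

By Lemma \ref{upper}(1), $\pa_tG^\nu$ is bounded in $L^\infty(0,T_0;H^{-3})$. In view of \eqref{X1} and \eqref{X2}, a subsequence converges in $C([0,T_0];H^{-3})$. Locally uniformly in $t>0$, it also converges in $H^{m-4}$ with the weight $\jv^{p_1}$. The limit $G$ solves \eqref{VP} with data $G_0$, and $\|G\|_X\lesssim\|G_0\|_*$. Hence \eqref{locest} follows from \eqref{X1}--\eqref{X3}.

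Lemma \ref{coer}(1) with a constant weight and $r=1$, and Lemma \ref{upper}(2), give $\frac d{dt}\|G^\nu\|^2\le C$. Thus $\|G(t)\|^2\le\|G_0\|^2+Ct$. Together with weak continuity, this gives continuity in $L^2$ at $t=0$.

Finally, $\|J_\nu G^\nu\|_{L^1_{k+\ga}}\le2\|G^\nu\|_{L^1_{k+\ga}}$. So for large $k$ and small $\ve_1$ the first term on the right of \eqref{moment} is absorbed. Apply Gronwall's lemma and let $\nu\to0$, using \eqref{X3} for dominated convergence. This gives \eqref{locmom}.
\end{proof}

\end{document}
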